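\documentclass[aip,jcp,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nset}{N_{\rm set}}
\newcommand{\Nsub}{N_{\rm subpath}}

\begin{document}

\title{Reflective Wire Fencing for Path Sampling on Steep Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wire fencing decorrelates successive paths in transition interface sampling by passing the shooting point along a chain of short subtrajectories. On a steep slope with sparsely saved frames, that chain stalls. Multi-resolution wire fencing (MRWF) restarts it by resolving the intermediate subtrajectories more finely. We show that a second bottleneck survives at every resolution: velocities are redrawn after each brief excursion above the interface, so the orthogonal coordinates can only diffuse in small steps. We introduce reflective wire fencing (RWF), in which the shooting point bounces along the interface and keeps its tangential momentum. The move obeys detailed balance at any frame spacing, for deterministic and stochastic dynamics, with the usual path format and weights. For Newtonian dynamics on coupled slopes of steepness $F$, with curved interfaces in any dimension, we prove that its statistical efficiency for the crossing probability exceeds that of MRWF by a factor at least of order $F/\ln^2F$, however MRWF is tuned. The logarithm is absent if the high-resolution subtrajectories of MRWF have nonvanishing acceptance. The gain holds for both molecular dynamics time and order-parameter evaluations. A solvable model gives explicit constants. All results are analytical, and no simulations are reported.
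\end{abstract}

\maketitle

\section{Introduction}

Many molecular transitions are too infrequent to be observed by direct molecular dynamics (MD), although each one is quickly completed. Transition path sampling\cite{TPS} makes use of this by running a Monte Carlo (MC) simulation over short, unbiased trajectories. Transition interface sampling (TIS)\cite{TIS} and its replica-exchange versions, RETIS\cite{RETIS} and $\infty$RETIS,\cite{inf} obtain the rate from a product of local crossing probabilities. Their cost depends largely on how fast the path-generating move loses memory of the previous path.

Subtrajectory moves speed this up by placing several short subpaths between two full paths. Stone skipping and web throwing\cite{SS} were followed by wire fencing (WF),\cite{WF} which remains the recommended move in recent applications.\cite{Infinit} Michler, Baldauf and van Erp\cite{MRWF} observed that WF keeps shooting from one configuration when frames are sparse and the slope is steep. Their multi-resolution wire fencing (MRWF) gives the intermediate subpaths a finer frame spacing. They estimated a 14- to 30-fold gain for a ligand unbinding process.

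Other recent schemes remove rejections\cite{AAA} or import shooting points from a biased simulation,\cite{SPEx} a helper Hamiltonian,\cite{HRETIS} or a trained generator.\cite{Gen} We stay in the setting of MRWF, where only the physical dynamics and the order parameter are available.

In that setting, resolution solves only part of the problem. A subpath on a steep slope is brief, however many frames it contains. Since all velocities are redrawn for the next subpath, the shooting points are distinct but close together. The coordinates that decide whether a path will advance then relax slowly.

We therefore propose reflective wire fencing (RWF). It replaces the high-resolution subpaths by a single walk that is reflected at the interface. The closest earlier idea is a remark of Zhang, Riccardi and van Erp,\cite{WF} who suggested inverting only selected velocities at a stone-skipping crossing to make the sampling less diffusive. Stone skipping, however, needs the crossing to be resolved on the stored path. Reflection at a level set of a collective variable is familiar from boxed MD.\cite{BXD} The test that keeps it exact at a finite step is adapted from Neal's reflective slice sampler,\cite{Neal} and is related to the discrete bouncy particle sampler.\cite{DBPS} The contributions here are an exact move of this type for sparsely stored paths, a bound on what any tuning of MRWF can achieve, and a proof that the new move exceeds this bound by an unbounded factor.

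After establishing detailed balance, we treat two systems. A linear slope gives explicit diffusion constants. A general coupled slope with curved interfaces gives a comparison in the efficiency measure of Ref.~\onlinecite{MRWF}.

\section{Theory}

\subsection{Path ensembles and high acceptance}

We use mass-weighted coordinates $r$ and set $k_BT=1$. A phase point is $x=(r,v)$, and $\bar x=(r,-v)$. The energy is $H=U(r)+|v|^2/2$, and the equilibrium measure is $\mu\propto e^{-H}$. Propagation over a time $h$ gives $x'=\Phi_h(x,\xi)$, where $\xi$ collects the standard Gaussian noise vectors of the integrator, if there are any. As in the derivation of WF,\cite{WF} we assume microscopic reversibility: for $x$ drawn from $\mu$,
\begin{equation}
(x,x')\ \text{and}\ (\bar x',\bar x)\ \text{have the same law}.
\label{eq:micro}
\end{equation}

Stored frames are a time $\Delta$ apart. Paths of the $[i^+]$ ensemble start in $A$, cross $\lambda_i$, and end in $A$ or $B$. Let
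\[
W=\{r:\lambda_i<\lambda(r)<\lambda_{\rm cap}\},
\]
and let $\rho$ be the Boltzmann distribution of $r$, normalized on $W$. A subpath $s$ consists of $M(s)\ge1$ consecutive frames in $W$ and the two adjacent frames outside $W$. It is admissible unless both end frames lie above $\lambda_{\rm cap}$. We identify subpaths and $A\to A$ paths with their time reverses.

Let $M_i(X)$ be the sum of $M(s)$ over the admissible segments of a path $X$. High-acceptance moves sample
\[
\tilde P(X)\propto w_i(X)P(X),\qquad w_i=qM_i ,
\]
where $P$ is the physical path weight, $q=2$ for $A\to B$ paths, and $q=1$ otherwise. Averages are reweighted by $1/w_i$.

Four elementary operations will be needed:
\begin{itemize}
\item $S_h(r,ds)$ draws Maxwell velocities at $r$ and generates a subpath with frame spacing $h$.
\item $\Sel(s,dr)$ picks an interior frame uniformly.
\item $\Seg(X,ds)$ picks an admissible segment with probability $M(s)/M_i(X)$.
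\item $\Ext(s,dX)$ extends a subpath to a full path and reverses it if it runs from $B$ to $A$.
\end{itemize}
The kernels $S_h$ and $\Ext$ count only admissible subpaths and valid paths, so their total mass can be less than one.

By Eq.~\eqref{eq:micro}, a two-way shot from $\rho$ is a stationary trajectory conditioned to be in $W$ at time zero. The weight of a sequence of frames does not depend on which frame is called time zero. Hence
\begin{equation}
\rho(dr)\,S_h(r,ds)=m_h(ds)\,\Sel(s,dr),
\label{eq:mark}
\end{equation}
where $m_h=\rho S_h\propto M(s)P(s)$. Extension turns $P(s)$ into $P(X)$, and the reversal of $B\to A$ paths supplies the factor $q$. With $Z$ the total mass of $m_\Delta\Ext$, this gives
\begin{equation}
\tilde P(dX)\,\Seg(X,ds)=Z^{-1}m_\Delta(ds)\,\Ext(s,dX).
\label{eq:ext}
\end{equation}
These identities restate the cancellations of Ref.~\onlinecite{WF} in the extended-space language of Ref.~\onlinecite{Falkner}. They remain true if a common maximum duration is imposed on subpaths and paths.

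\subsection{Wire fencing at one and two resolutions}
\label{sec:K}

Call a kernel $K(r,dr')$ on $W$ a \emph{transport} if $\rho(dr)K(r,dr')$ is symmetric in $r$ and $r'$. Its mass may be less than one, the deficit being a failure probability.

A \emph{set} applies $\Sel$, $K$ and $S_\Delta$ in turn, and keeps the old subpath on failure. Denote its kernel by $G$. A \emph{move} applies $\Seg$, then $\Nset$ sets, then $\Ext$, and keeps the old path on failure. Denote its kernel by $T$. Apart from nonnegative diagonal terms due to rejection, Eqs.~\eqref{eq:mark} and \eqref{eq:ext} give
\begin{multline}
m_\Delta(ds)G(s,ds')=\int\rho(dr)K(r,dr')\\
\times S_\Delta(r,ds)\,S_\Delta(r',ds'),
\label{eq:G}
\end{multline}
\begin{multline}
\tilde P(dX)T(X,dX')=\frac1Z\int m_\Delta(ds)G^{\Nset}(s,ds')\\
\times\Ext(s,dX)\,\Ext(s',dX').
\label{eq:T}
\end{multline}
The first expression is symmetric, so $G$ and its powers are reversible. The second is then symmetric too. Rejecting the move when all sets fail removes a term supported on $s=s'$, which preserves this symmetry. Thus every transport yields a move that obeys detailed balance for $\tilde P$.

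WF is the case $K=1$. Write $G_h$ for its set kernel at spacing $h$. For $\Nsub\ge2$, MRWF is the case $K=S_h\,G_h^{\Nsub-2}\,\Sel$, which fails when the first high-resolution subpath is rejected. It is a transport because
\begin{multline}
\rho(dr)K(r,dr')=\int m_h(ds)\,G_h^{\Nsub-2}(s,ds')\\
\times\Sel(s,dr)\,\Sel(s',dr').
\label{eq:KMR}
\end{multline}
MRWF optionally rejects high-resolution subpaths with $M=1$. This rule depends on $s$ alone and can be included in $S_h$ without affecting Eq.~\eqref{eq:mark}. We regard WF as MRWF with $\Nsub=1$.

\subsection{Loss of momentum on steep slopes}

A scaling argument, made rigorous in Sec.~\ref{sec:results}, shows what a better transport should do. Against a force $F$, a thermal excursion above $\lambda_i$ lasts a time of order $1/F$. An orthogonal coordinate moves a distance of the same order before its velocity is redrawn. Covering a unit distance thus takes about $F^2$ subpaths and an MD time of order $F$. The frame spacing does not enter this estimate. If the velocity survived from one excursion to the next, a time of order one would suffice.

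\subsection{General description of the RWF move}

RWF propagates the shooting point in steps of duration $h$ inside
\[
\Omega=\{r:\lambda_i<\lambda(r)<\lambda_{\rm wall}\},\qquad
\lambda_{\rm wall}\le\lambda_{\rm cap}.
\]
On a slope one takes $\Omega=W$. A lower wall keeps the walk from descending toward $B$ when the cap lies beyond the barrier top.

When a step would leave $\Omega$, it is discarded and the normal velocity is reflected. With $\hat n=\nabla\lambda/|\nabla\lambda|$ at the current configuration, define
\begin{equation}
Qv=2(\hat n\cdot v)\hat n-v ,
\end{equation}
and take $Q=1$ where $\hat n$ is undefined. The reflected velocity is $-Qv$.

The reflection takes place at the last interior frame, so it is reversible only if the time-reversed walk would also reflect there. One probe step tests this. If the test fails, the whole velocity is reversed. In either case the walk continues from where it is. Only the current and the trial phase point are held in memory, and the crossing point is never located.

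\subsection{The RWF algorithm}

The parameters are $h$, $\Nset$, and an integer $N$ that sets the length of the walk.
\begin{enumerate}
\item Pick an admissible segment $s$ of the old path with probability proportional to $M(s)$.
\item Pick an interior frame $r$ of $s$ uniformly. If $r\notin\Omega$, go to step 5.
\item Draw Maxwell velocities $v$, and draw $n$ uniformly from $\{1,\dots,2N\}$.
\item Repeat $n$ times, with fresh noise $\xi$ each time:
\begin{enumerate}
\item If $\Phi_h((r,v),\xi)$ lies in $\Omega$, move there (\emph{free step}).
\item Otherwise compute the probe $\Phi_h((r,Qv),Q\xi)$, with $Q$ applied to each noise vector. If it also lies outside $\Omega$, keep $r$ and set $v\leftarrow-Qv$ (\emph{reflection}).
\item If the probe lies in $\Omega$, keep $r$ and set $v\leftarrow-v$ (\emph{reversal}).
\end{enumerate}
\item Draw new velocities at $r$ and generate a subpath with spacing $\Delta$. If it is admissible, it replaces $s$.
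\item Return to step 2 until $\Nset$ sets have been run.
\item If no set succeeded, keep the old path. Otherwise extend $s$, reverse a $B\to A$ result, and accept the path if it is valid.
\end{enumerate}

\subsection{RWF and detailed balance}

\begin{theorem}
\label{thm:exact}
Under Eq.~\eqref{eq:micro}, RWF obeys detailed balance for $\tilde P\propto qM_iP$, for all $h$, $N$, $\Nset$ and $\lambda_{\rm wall}$.
\end{theorem}

\begin{proof}
Draw $x_0$ from $\mu$ restricted to $\Omega$, and let $x_1$ result from one iteration of step 4. We show that each of the three contributions to the law of $(x_0,x_1)$ is invariant under $(x_0,x_1)\mapsto(\bar x_1,\bar x_0)$.

For free steps this is Eq.~\eqref{eq:micro}, restricted to pairs in $\Omega$. A reversal gives the pair $(x_0,\bar x_0)$, which is its own image. A reflection $(r,v)\to(r,-Qv)$ is mapped to $(r,Qv)\to(r,-v)$, which is the reflection starting from $(r,Qv)$. A reflection occurs exactly when both $(v,\xi)$ and $(Qv,Q\xi)$ lead out of $\Omega$. This condition and the Gaussian weight of $(v,\xi)$ are unchanged by the orthogonal involution $Q$. The two reflections therefore have equal weight.

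It follows that the walk is stationary. By the Markov property, $(x_0,\dots,x_n)$ has the same law as $(\bar x_n,\dots,\bar x_0)$, so the law of $(r_0,r_n)$ is symmetric. Averaging over $n$ and adding the identity on $W\setminus\Omega$ gives a transport, and Sec.~\ref{sec:K} applies.
\end{proof}

The stored paths, the weights and the swap probabilities are thus those of WF. The proof allows any unit vector field $\hat n(r)$. An approximate gradient can lower the efficiency, but it introduces no bias.

\section{Results}
\label{sec:results}

\subsection{Linear slope with a Langevin coordinate}

Let $r=(\lambda,y)$ and $U=F\lambda$, without a cap. The coordinate $\lambda$ is Newtonian. The periodic coordinate $y$ follows free Langevin dynamics with friction $\gamma>0$. Excursions above $\lambda_i$ have mean duration $\tau=\sqrt{2\pi}/F$.

Define the effective diffusion constant $D$ as the mean squared unwrapped displacement of $y$, divided by twice the mean MD time spent. Discarded steps and probes are included in that time. We take the limit of many high-resolution subpaths for MRWF, without the optional $M=1$ rejection, and the limit of a long walk for RWF.

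\begin{proposition}
\label{prop:linear}
At every resolution, $D_{\rm MRWF}\le\min\{\tau/8,\,1/(3\gamma)\}$. For RWF with step $h<\tau$,
\begin{equation}
\frac{D_{\rm RWF}}{D_{\rm MRWF}}\ \ge\
\frac{\tau-h}{\tau+h}\,\max\Big\{3,\ \frac{8}{\gamma\tau}\Big\}.
\label{eq:linear}
\end{equation}
\end{proposition}

\begin{proof}
Under $\rho$, excursions with launch speed $u$ start at the rate $Fu\,e^{-u^2/2}du/\sqrt{2\pi}$ and last $t=2u/F$. The total rate is $1/\tau$. Let an overbar denote the average over excursions and over a uniform offset of the frame grid. Then $\overline{t^3}/\overline{t^2}=3\tau/2$.

A shot produces an excursion with $M$ frames with weight proportional to $M$, at cost $(M+1)h$. By Eq.~\eqref{eq:mark}, the old and new shooting indices are independent and uniform. Their difference has mean square $(M^2-1)/6$ and mean modulus at most $M/3$. In a time $t'$, the mean squared displacement of $y$ is
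\[
2(\gamma t'-1+e^{-\gamma t'})/\gamma^2\le\min\{t'^2,\,2t'/\gamma\}.
\]
Successive displacements are uncorrelated because velocities are redrawn. The second bound gives $D_{\rm MRWF}\le1/(3\gamma)$. The first gives
\[
D_{\rm MRWF}\le\frac{h\,\overline{M^3-M}}{12\,\overline{M(M+1)}}.
\]
Write $t/h=k+\beta$, with $k$ an integer and $0\le\beta<1$. Then $M=k+1$ with probability $\beta$, and $M=k$ otherwise. At fixed $t$, the mean of $M(M+1)$ is at least $(t/h)^2$. The mean of $M^3-M$ is
\[
(t/h)^3-(k+\beta)+\beta(1-\beta)(3k+1+\beta)\le(t/h)^3 .
\]
Hence $D_{\rm MRWF}\le\overline{t^3}/(12\,\overline{t^2})=\tau/8$.

In RWF, the probe has the same $\lambda$ motion as the discarded step, so reversals never occur. The coordinate $y$ evolves undisturbed during free steps and pauses during reflections, whose timing is independent of $y$. The reflection probability $p_{\rm r}$ per step is at most the expected number of exits, $h/\tau$. An average step advances $y$ by a time $h(1-p_{\rm r})$ and costs $h(1+p_{\rm r})$. Therefore
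\[
D_{\rm RWF}=\frac1\gamma\,\frac{1-p_{\rm r}}{1+p_{\rm r}}
\ge\frac1\gamma\,\frac{\tau-h}{\tau+h}.\qedhere
\]
\end{proof}

In this model MRWF imposes an effective friction of at least $8/\tau$. RWF is faster at every physical friction once $h<\tau/2$. For $h=\tau/10$ and a velocity memory $1/\gamma=5\tau$, the gain in Eq.~\eqref{eq:linear} exceeds 32.

\subsection{Coupled slope with curved interfaces}
\label{sec:model}

In the linear model $y$ does not influence the crossing probability, and the interface is flat. We now drop both simplifications. Consider Newtonian dynamics in a periodic box of dimension $d\ge2$, with
\begin{equation}
U(r)=V(r)+F\,a(r)\lambda(r).
\label{eq:model}
\end{equation}
The functions $V$, $\lambda$ and $a>0$ are smooth. We require that $\Sigma=\{\lambda=0\}$ be connected, that $\nabla\lambda\ne0$ on $\Sigma$, and that $a$ be nonconstant on $\Sigma$. They are otherwise arbitrary. Thus $V$ can contain orthogonal barriers, and $a$ makes some parts of the interface easier to climb than others. We shift $V$ so that $V\ge1$.

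Set $\lambda_A=-\ell$ and $\lambda_{\rm cap}=\lambda_B=\ell$, with $\ell$ small and independent of $F$. Subpaths and paths longer than unit time are rejected. The stored resolution satisfies
\begin{equation}
F\Delta\to\infty,\qquad F\Delta^2\to0\qquad(F\to\infty).
\label{eq:regime}
\end{equation}
This is the regime of shooting-point scarcity: a typical path has many frames, but only one above its interface.

Fix $J\ge1$ and place interfaces at $\lambda_j=j/F$, $j=1,\dots,J+1$, so that the local crossing probabilities $p_j$ are of order one. Each MC step applies a move to one of the ensembles $[1^+],\dots,[J^+]$, chosen uniformly, followed by infinite swapping among them. The case $J=1$ is a single TIS ensemble. The quantity $P_A(\lambda_{J+1}|\lambda_1)=\prod_jp_j$ is estimated by the product of the reweighted crossing fractions.

After $n_{\rm MC}$ steps, the squared relative error is asymptotically $\sigma^2/n_{\rm MC}$. Let $\mathcal C$ be the mean cost of a step, defined as the MD time plus $\kappa$ times the number of evaluations of $\lambda$ or $\nabla\lambda$. The price $\kappa\ge0$ is arbitrary. The efficiency of Ref.~\onlinecite{MRWF} is then
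\[
\eta=1/(\sigma^2\mathcal C).
\]

For MRWF, let $\bar N$ be the mean number of subpaths generated per move. Let $\alpha$ be the probability that a high-resolution shot from $\rho$ is accepted, minimized over the ensembles. For WF set $\alpha=1$. Define
\[
\Lambda=\big[1-\ln\max(\alpha,F^{-2})\big]^2\le(1+2\ln F)^2 .
\]

\begin{theorem}
\label{thm:main}
For each sufficiently small $\ell$ there are constants $\theta,c,C>0$, depending only on $V,\lambda,a,J,\ell$, such that the following holds for large $F$.

(a) RWF with $\Omega=W$, $\Nset=1$, $h=\theta/F$ and $N=\lceil1/h\rceil$ has
\[
\sigma^2\le C,\qquad \mathcal C\le C(1+\kappa F).
\]

(b) MRWF with any $h\le\Delta$, $\Nset$ and $\Nsub$, with or without the $M=1$ rejection, has
\[
\sigma^2\ge\frac{cF^2}{\Lambda\bar N},\qquad
\mathcal C\ge\frac{c\bar N}{F}(1+\kappa F).
\]

Consequently, for all MRWF parameters and all $\kappa$,
\begin{equation}
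\frac{\eta_{\rm RWF}}{\eta_{\rm MRWF}}\ \ge\ \frac{c^2}{C^2}\,\frac F\Lambda .
\label{eq:main}
\end{equation}
\end{theorem}

The MRWF parameters may depend on $F$. Note also that RWF needs only a bounded number of steps per typical excursion. The proof occupies the rest of this section. The constants $c$ and $C$ change from line to line. Until $\theta\le1$ is fixed, any dependence on it is marked by a subscript. We first record three properties of the model, for a fixed ensemble $[j^+]$.

\emph{(P1) Equilibrium.} In the shell $|\lambda|\le2\ell$, the gradient line of $\lambda$ through $r$ meets $\Sigma$ at a point $y$, and $(y,\lambda)$ are smooth coordinates. Put $z=F(\lambda-\lambda_j)$. Under $\rho$, the density of $(y,z)$ is proportional to $e^{-V-(j+z)a}$ times a smooth Jacobian, all evaluated at $\lambda=(j+z)/F$. For small $\ell$ and large $F$, its logarithmic $z$ derivative lies between $-C$ and $-c$. The conditional density of $z$ is therefore at most $Ce^{-cz}$, and $H$ has exponential tails uniformly in $F$. The marginal density $\rho_\Sigma(y)$ is bounded above and away from zero, and has a bounded gradient. As $F\to\infty$, the joint density converges to a multiple of $e^{-V(y)-(j+z)a(y)}/|\nabla\lambda(y)|$.

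\emph{(P2) Concavity.} In the shell,
\[
\ddot\lambda=v\cdot(\nabla\nabla\lambda)v-\nabla\lambda\cdot\nabla U\le C|v|^2-cF,
\]
with constants independent of small $\ell$. A shot from $W$ with $|v|^2\le\ell F$ keeps $|v|^2\le C\ell F$ while in the shell. For small $\ell$ it thus has $\ddot\lambda\le-cF$, and it leaves the shell within a time $O(F^{-1/2})$ in both directions. By Eq.~\eqref{eq:regime}, its frames cannot jump over the layers $\ell<|\lambda|<2\ell$. By concavity, it cannot end above $\ell$ on both sides. So a shot from \emph{any} point of $W$ gives an admissible low-resolution subpath and a valid path with probability at least $1-e^{-cF}$.

\emph{(P3) Short excursions.} For a subpath or path, let $f$ be the value of $a$ at its highest frame. For a single configuration put $f=a$. Choose $\delta>0$ so small that a shot with $H\le\delta F$ satisfies (P2) and cannot reach $\lambda=\ell$. Its frames with $\lambda>0$ then lie on one excursion, of duration at most $C\sqrt H/F$ and speed at most $\sqrt{2H}$. For any subpath or full path shot from $r$,
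\begin{equation}
|f-a(r)|\le CH/F .
\label{eq:short}
\end{equation}
This also holds for $H>\delta F$, because $a$ is bounded.

\subsection{Shooting-point analysis of MRWF}

For a kernel $L$ that is symmetric with respect to a measure $m$, define
\[
\E_L(f)=\tfrac12\int m(ds)L(s,ds')\,[f(s)-f(s')]^2 .
\]

\begin{lemma}
\label{lem:MR}
In each ensemble the MRWF kernel $T$ is a positive semidefinite operator, and $\E_T(f)\le C\Lambda\bar N/F^2$, with $\bar N$ the mean subpath count in that ensemble.
\end{lemma}

\begin{proof}
Equations \eqref{eq:G}--\eqref{eq:KMR} all build a new kernel $L'$ by attaching a kernel $R$ to both ends of a symmetric kernel $L$. The quadratic form of $L'$ at a function $u$ equals that of $L$ at $Ru$, plus a nonnegative diagonal term. Starting from the identity, positivity thus passes to $G_h$, $K$, $G$ and $T$. The rule for moves in which all sets fail plays no role here, since Newtonian extension of the old segment returns the old path.

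Splitting a jump of $L'$ into its three parts gives
\begin{equation}
\E_{L'}(f)\le3\E_L(f)+3\!\int\! m(ds)R(s,ds')[f(s)-f(s')]^2 .
\label{eq:split}
\end{equation}
Also $\E_{L^n}\le n\E_L$ for a reversible Markov kernel, since $1-t^n\le n(1-t)$ on its spectrum.

Within this proof, let $\alpha$ refer to the given ensemble. Put
\[
e_h=\int\rho(dr)S_h(r,ds)[f(s)-a(r)]^2 .
\]
By Eq.~\eqref{eq:short}, $e_h$ is at most $CF^{-2}$ times the integral of $H^2$ over an event of probability $\alpha$. Cutting that integral at $H=C(1-\ln\alpha)$ and using the exponential tail yields
\[
e_h\le C\alpha(1-\ln\alpha)^2/F^2 .
\]
The corresponding terms for the low-resolution shot and for the extension are at most $C/F^2$. Four applications of Eq.~\eqref{eq:split}, with $Z\ge1/2$, now give
\begin{gather*}
\E_{G_h}\le3e_h,\qquad \E_K\le9(\Nsub-1)e_h,\\
\E_G\le3\E_K+C/F^2,\qquad \E_T\le C\Nset(\E_K+F^{-2}).
\end{gather*}
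For WF, $\E_K=0$. If $\alpha<F^{-2}$, then $\E_K\le C/F^2$ directly, because $\rho K$ has mass $\alpha$. In both cases the claim follows from $\bar N\ge\Nset$.

It remains to treat $\alpha\ge F^{-2}$. By (P2), Eq.~\eqref{eq:ext} and the invariance of $m_\Delta$ under $G$, the first shooting point of every set has a law within $Ce^{-cF}$ of $\rho$ in total variation. Its subpath is accepted with probability at least $\alpha/2$, and then all $\Nsub$ subpaths of the set are generated. Thus
\[
\bar N\ge\Nset\big[1+(\Nsub-1)\alpha/2\big],
\]
which proves the claim.
\end{proof}

\subsection{Shooting-point analysis of RWF}

\begin{lemma}
\label{lem:gap}
For a sufficiently small fixed $\theta$, the transport of Theorem~\ref{thm:main}(a) has a spectral gap bounded below uniformly in large $F$.
\end{lemma}

The proof uses a test function that is linear in the velocity and built from a Poisson equation. This device comes from hypocoercivity theory,\cite{DMS} and related arguments cover exact reflections in continuous time.\cite{EL} Here the step is comparable to the thickness of the populated layer, the Hessian of $U$ grows with $F$, and reversals occur. We handle the reversals in $L^1$, which is why we work with indicator functions.

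\begin{proof}
Brackets refer to the stationary walk $x_k=(r_k,v_k)$, and norms to its one-time law. We scale $\mu$ so that $\mu(r\in W)=1$. Let $u$ be the indicator of a subset of $W$ with $\av u\le1/2$, and define
\[
d_k=\av{|u(r_k)-u(r_0)|},\qquad \bar d=\frac1{2N}\sum_{n=1}^{2N}d_n .
\]
The probability flow out of the subset is $\bar d/2$. Cheeger's inequality\cite{LS} states that a reversible chain has a gap of at least $c_0^2/8$ if this flow is always at least $c_0\av u$. It therefore suffices to prove $\av u\le C_\theta\bar d$.

Stationarity gives $d_k\le d_n+d_{n+k}$. Averaging over $1\le n\le N$ shows that $d_k\le4\bar d$ for $k\le N$.

\emph{Step 1: reduction to a function on $\Sigma$.}
The first two derivatives of $U$ are $O(F)$. In unwrapped coordinates, the position after time $h$ is therefore $r+hv+O(h^2F)$. Its Jacobian with respect to $v$ is $h[1+O(h^2F)]$, uniformly in $v$. As $h^2F\to0$, this map from velocities to positions is a diffeomorphism. For a fixed $C_1$, every $r'\in W$ with $|r'-r|\le C_1/F$ is thus reached by a free step with $|v|\le C_\theta$, with probability density at least $c_\theta F^d$. Hence
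\[
o(r)=F^d\!\int_{r'\in W,\ |r'-r|\le C_1/F}\!|u(r')-u(r)|\,dr'
\]
satisfies $\av o\le C_\theta d_1\le C_\theta\bar d$.

Take a smooth probability kernel $k_F(y,y')$ on $\Sigma$ of range $1/F$, with $k_F\le CF^{d-1}$ and $|\nabla_yk_F|\le CF^d$. For each layer $[k,k+1]$ of $z$ contained in the window, set
\[
\psi_k(y)=\int_\Sigma dy'\,k_F(y,y')\int_k^{k+1}u(y',z')\,dz' .
\]
Choose $C_1$ large enough. For $r=(y,z)$ we then have $|u(r)-\psi_k(y)|\le Co(r)$ if $|z-k|\le2$, and $|\nabla\psi_0(y)|\le CFo(r)$ if $z\le1$. In particular, $|\psi_{k+1}-\psi_k|\le Co$ throughout layer $k$.

Telescope $u(r)-\psi_0(y)$ through the layers below $r$. The $k$th difference appears only when $z>k$. By (P1), at fixed $y$ this event has at most $C$ times the probability of layer $k$. Summation gives
\[
\|u-\psi_0\|_1\le C\av o\le C_\theta\bar d .
\]
Likewise $\|\nabla\psi_0\|_1\le C_\theta F\bar d$, while $|\nabla\psi_0|\le CF$ and $0\le\psi_0\le1$. The centered function $\psi=\psi_0-\av{\psi_0}$ therefore satisfies $|\psi|\le1$ and, for $k\le N$,
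\begin{gather}
\av{[\psi(r_k)-\psi(r_0)]^2}+h^2\|\nabla\psi\|_2^2\le C_\theta\bar d,
\label{eq:slow}\\
\|\psi\|_2^2\ge\tfrac14\av u-C_\theta\bar d,\qquad
\|\psi\|_1\le2\av u+C_\theta\bar d .
\label{eq:norms}
\end{gather}

\emph{Step 2: a momentum that reflections conserve.}
Solve $\operatorname{div}\nabla\phi=\rho_\Sigma\psi$ on the compact connected manifold $\Sigma$. Put $\zeta=\nabla\phi/\rho_\Sigma$ and $\omega=|\zeta|+|\nabla\zeta|$. We use two standard facts:\cite{Aubin} the solution operator is bounded from $L^2$ to $H^2$, and the gradient of its Green function is at most $C\,\mathrm{dist}^{2-d}$, which is integrable on $\Sigma$. With (P1), they give
\begin{equation}
\|\omega\|_2\le C\|\psi\|_2,\qquad \|\zeta\|_1\le C\|\psi\|_1 .
\label{eq:elliptic}
\end{equation}
Let $b(r)$ be the vector field with components $(\zeta(y),0)$ in the coordinates $(y,\lambda)$. Extend $b$ and $\psi$ to the whole box by a smooth cutoff in $\ell<|\lambda|<2\ell$. Since $b\cdot\nabla\lambda=0$, the function
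\[
\Gamma(x)=v\cdot b(r)
\]
is unchanged by a reflection. For the same reason the large normal force drops out of its time derivative,
\[
\dot\Gamma=v\cdot(\nabla b)v-b\cdot\nabla V-F\lambda\,b\cdot\nabla a .
\]
Thus $|\dot\Gamma|\le CY\omega$, where $Y=1+|v|^2+F|\lambda|$. The velocity average of $\dot\Gamma$ is $e^U\operatorname{div}(e^{-U}b)$. Because $b$ is tangent to both walls, integration by parts gives
\begin{equation}
\av{\psi\dot\Gamma}=-\int_\Sigma\nabla\phi\cdot\nabla\psi\,dy=\|\psi\|_2^2 .
\label{eq:drive}
\end{equation}

\emph{Step 3: free steps.}
For $0\le t\le h$, let $\mathcal B_t$ be the image under $\Phi_t$ of the phase points from which a free step starts. For any function $\chi\ge0$ on $\Sigma$,
\begin{equation}
\int_{\rm shell}|\one_{\mathcal B_t}-\one_W|\,Y^2\chi\,d\mu\le C\theta\av\chi .
\label{eq:transfer}
\end{equation}
To see this, fix $y$. A point in $W$ but not in $\mathcal B_t$ meets a wall within a time $h$, forward or backward. Its $z$ is then within $C\theta(1+|v|)$ of an end of the window, and (P1) bounds this contribution by $C\theta$. A point in $\mathcal B_t$ but not in $W$ lies on a trajectory that leaves $W$ and returns within a time $h$. By concavity this requires $H>\delta F$. The integral over such $\lambda$ and $v$ is $O(e^{-cF})$, which is below $\theta$ for large $F$.

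Let $I_k=\Gamma(x_{k+1})-\Gamma(x_k)$ if step $k$ is free, and $I_k=0$ otherwise. Write it as a time integral of $\dot\Gamma$. The flow preserves $\mu$, so Eqs.~\eqref{eq:elliptic} and \eqref{eq:transfer} give
\begin{equation}
\av{I_k^2}\le h\int_0^h\!dt\int_{\mathcal B_t}\dot\Gamma^2d\mu\le Ch^2\|\psi\|_2^2 .
\label{eq:I2}
\end{equation}
By the same argument, the change of $\psi$ during any part of a free step has $L^2$ norm at most $Ch(\|\nabla\psi\|_2+\|\psi\|_2)$. In $\av{\psi(r_k)I_k}$ we may therefore evaluate $\psi$ at the same time as $\dot\Gamma$, with an error of at most $Ch^2(\|\nabla\psi\|_2+\|\psi\|_2)\|\psi\|_2$. Replacing $\mathcal B_t$ by $W$ costs at most $C\theta h\|\psi\|_2^2$, by Eq.~\eqref{eq:transfer} with $\chi=|\psi|\omega$. Equations \eqref{eq:drive} and \eqref{eq:slow}, with $h\le\theta$, now yield
\begin{equation}
\av{\psi(r_k)I_k}\ge h\big[(1-C\theta)\|\psi\|_2^2-C_\theta\bar d^{1/2}\|\psi\|_2\big].
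\label{eq:I1}
\end{equation}

\emph{Step 4: reversals.}
Since $hF\le1$, Taylor expansion gives the order parameter after a trial step as
\[
\lambda+h\,v\cdot\nabla\lambda-\tfrac12h^2\nabla U\cdot\nabla\lambda+O\big(h^2(1+|v|^2)\big).
\]
The explicit terms are the same for $v$ and $Qv$. A reversal therefore requires their sum to be within $Ch^2(1+|v|^2)$ of a wall. At fixed $y$ and $v$, with $h|v|\le c$, this sum increases with $\lambda$ at a rate of at least $1/2$. The conditional density of $\lambda$ is at most $CF$. Hence the reversal probability, given $y$ and $v$, is at most $C\theta h(1+|v|^2)$. For $h|v|>c$ this bound exceeds one and holds trivially. With Eq.~\eqref{eq:elliptic},
\begin{equation}
\av{|\Gamma|\,\one_{\rm rev}}\le C\theta h\|\psi\|_1 .
\label{eq:rev}
\end{equation}

\emph{Step 5: summation.}
Reflections conserve $\Gamma$ and reversals change its sign, so
\[
\Gamma(x_N)-\Gamma(x_0)=\sum_{k<N}\big[I_k-2\Gamma(x_k)\one_{{\rm rev},k}\big].
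\]
Multiply by $\psi(r_0)$ and average. As $\Gamma$ is odd in $v$, we have $\av{\psi\Gamma}=0$. The left side thus equals $\av{[\psi(r_0)-\psi(r_N)]\Gamma(x_N)}$, which is at most $C_\theta\bar d^{1/2}\|\psi\|_2$.

On the right, replace $\psi(r_0)$ by $\psi(r_k)$ in front of $I_k$, using Eqs.~\eqref{eq:slow} and \eqref{eq:I2}, and apply Eq.~\eqref{eq:I1}. Bound the reversal terms by Eq.~\eqref{eq:rev} and $|\psi|\le1$. Dividing by $Nh\ge1$ leaves
\[
(1-C\theta)\|\psi\|_2^2\le C_\theta\bar d^{1/2}\|\psi\|_2+C\theta\|\psi\|_1 .
\]
For small $\theta$ this implies $\|\psi\|_2^2\le C_\theta\bar d+C\theta\|\psi\|_1$. Equation \eqref{eq:norms} then gives $(\tfrac14-C\theta)\av u\le C_\theta\bar d$. Fixing $\theta$ with $C\theta\le1/8$ completes the proof.
\end{proof}

\subsection{Computational efficiency}

We can now prove Theorem~\ref{thm:main}. The stationary law of $(X_1,\dots,X_J)$ is the product of the $\tilde P_j$. Infinite swapping is the conditional expectation $\Pi$ given the unordered collection of paths. It is the orthogonal projection onto symmetric functions. On these, one MC step acts as
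\[
\mathcal T=\Pi\Big(\frac1J\sum_jT_j\Big)\Pi .
\]
Let $\one_{j+1}$ indicate that a path crosses $\lambda_{j+1}$. Linearizing the ratio estimators shows that the relative error is the running average of $\Pi g$, where
\[
g=\sum_jg_j(X_j),\qquad g_j=\frac{\one_{j+1}/p_j-1}{w_j\av{1/w_j}} .
\]
The variance formula for reversible chains\cite{KV} reads
\begin{equation}
\sigma^2=\av{\Pi g,\,(1+\mathcal T)(1-\mathcal T)^{-1}\Pi g},
\label{eq:sigma}
\end{equation}
where the value $+\infty$ is allowed. By (P3) and $F\Delta\to\infty$, with probability tending to one a path has $w_j=1$ and the shooting point is its only frame above $\lambda_j$. By (P1), $p_j$ has a positive limit, so $g_j$ is uniformly bounded.

\emph{Proof of (a).} Let $R=S_\Delta\Ext$. By (P2) its mass is at least $1/2$ at every $r$. Let $\hat R$ be $R$ normalized to mass one. For any path function $u$, Eqs.~\eqref{eq:G} and \eqref{eq:T} and Lemma~\ref{lem:gap} give
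\begin{align*}
\E_T(u)&\ge\frac1{4Z}\Big[\int\rho(dr)\operatorname{Var}_{\hat R(r,\cdot)}u+\E_K(\hat Ru)\Big]\\
&\ge\frac cZ\operatorname{Var}_{\rho\hat R}u\ \ge\ c\operatorname{Var}_{\tilde P}u .
\end{align*}
The last step uses $\tilde P=\rho R/Z\le\rho\hat R/Z$. Each $T_j$ thus has a gap of at least $c$. The product chain has a gap of at least $c/J$, and so does its compression $\mathcal T$. Equation \eqref{eq:sigma} gives $\sigma^2\le C$.

The walk takes at most $4N$ propagations of length $h$, probes included. The new path takes a bounded time and $O(1/\Delta)$ frames. Hence $\mathcal C\le C(1+\kappa F)$.

\emph{Proof of (b).} The function $f_{\rm tot}=\sum_jf(X_j)$ is symmetric, so swaps do not change it. By Lemma~\ref{lem:MR}, $\mathcal T$ is positive semidefinite and $\E_{\mathcal T}(f_{\rm tot})\le C\Lambda\bar N/F^2$. Equation \eqref{eq:sigma} and the Cauchy--Schwarz inequality give
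\begin{equation}
\sigma^2\ge\av{\Pi g,(1-\mathcal T)^{-1}\Pi g}\ge
\frac{\av{g\,f_{\rm tot}}^2}{\E_{\mathcal T}(f_{\rm tot})}.
\label{eq:lower}
\end{equation}
Let $\nu_t$ be the probability measure on $\Sigma$ with density proportional to $e^{-V-ta}/(a|\nabla\lambda|)$. In the limit, $f=a(y)$ and crossing $\lambda_{j+1}$ means $z>1$. By (P1), $\av{g_jf}\to\nu_{j+1}(a)-\nu_j(a)$. The paths are independent and each $g_j$ has mean zero, so
\[
\av{g\,f_{\rm tot}}\to\nu_{J+1}(a)-\nu_1(a)
=-\int_1^{J+1}\!\operatorname{Var}_{\nu_t}(a)\,dt .
\]
This limit is nonzero because $a$ is not constant on $\Sigma$. The numerator in Eq.~\eqref{eq:lower} is an equilibrium average and does not depend on the MRWF parameters. The bound on $\sigma^2$ follows.

Finally, a shot from any point of $W$ has probability at least $c$ of having $|v|\le C$ and $|\dot\lambda|\ge1$ directed toward the farther wall. Since $|\ddot\lambda|\le CF$, it then stays in $W$ for a time of at least $c/F$. Every subpath also needs an evaluation of $\lambda$. Its conditional expected cost is thus at least $c/F+\kappa$, which gives the bound on $\mathcal C$. \qed

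\medskip
With the six subpaths per move used in Ref.~\onlinecite{MRWF}, part (b) shows that MRWF needs at least $cF^2/\Lambda$ times as many moves as RWF for the same error. Adding subpaths can lower this ratio, but raises the cost in proportion. A fixed extra cost per move, representing a longer extension or file handling, changes only the constant in Eq.~\eqref{eq:main}.

The MD cost of RWF also has the best possible order among moves that travel at thermal speeds. Suppose a positive semidefinite move spends an MD time $t$ and has $\E(f)\le Ct^2$. As $f$ is bounded, Eq.~\eqref{eq:lower} gives $\sigma^2\ge c\max(1,t^{-2})$, and hence $\sigma^2t\ge c$. RWF attains $\sigma^2t\le C$.

\section{Conclusion}

Reflective wire fencing replaces the high-resolution subpaths of MRWF by a walk that keeps its tangential momentum at the interface. It samples the same distribution with the same weights and stores no additional frames. On the coupled slopes of Eq.~\eqref{eq:model}, the MD time it needs for a given error stays bounded as the steepness $F$ grows, and the number of order-parameter evaluations is $O(F)$. Every version of MRWF needs at least of order $F$ and $F^2$, respectively, up to a squared logarithm.

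The exactness result is general, while the efficiency results have a narrower scope. Theorem~\ref{thm:main} is asymptotic and assumes Newtonian dynamics. Its constants depend on the dimension and on orthogonal barriers, which RWF must still cross thermally. It covers swaps among a fixed group of ensembles on the slope, but not exchange with distant ensembles such as $[0^-]$, which may reduce the difference between the moves. Proposition~\ref{prop:linear} includes friction and has explicit constants, but concerns a separable model. The size of the gain for a particular biomolecular system remains to be measured. The analysis suggests that it will be largest where excursions above an interface are much shorter than the velocity memory of the slow coordinates.

\end{document}
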